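\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\pD}{\partial_{\D}}
\newcommand{\Om}{\Omega}
\newcommand{\Oml}{\Omega_\lambda}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Curvature, area and perimeter of holomorphic level sets]{Hyperbolic curvature, area and perimeter of holomorphic level sets}
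\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30F45, 30C45, 30C80, 46C15, 52A55}
\keywords{hyperbolic convexity, hyperbolic curvature, level curve, Hilbert ball, integral means, hyperbolic area, hyperbolic perimeter.}

\begin{abstract}
We show that the curvature bounds and the rigidity theorem of Iancu and Nechita for the level curve $|z|=|f(z)|$ hold, in a stronger form, for holomorphic maps $f$ of the unit disc into the unit ball of any complex Hilbert space. In particular, the set $|z|<\|f(z)\|$ is hyperbolically convex, and its boundary is a geodesic as soon as the curvature vanishes at one point. This convexity property characterizes Hilbert spaces among Banach spaces. We find the least hyperbolic and Euclidean curvatures of the curve $|z|=r\|f(z)\|$ at any prescribed point. For scalar $f$, we determine the maximum and the minimum of its hyperbolic length, enclosed area and total curvature, for every $r$ and every value of $|f(0)|$. These follow from a sharp integral means inequality for hyperbolically convex functions.
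\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $\D$ be the unit disc, $\dt$ the unit circle, and $\B$ the open unit ball of a complex Hilbert space $H\neq\{0\}$, whose inner product is linear in the first argument. To a holomorphic map $f:\D\to\B$ and a number $\la\ge1$ we attach the sets
$$\Oml(f)=\left\{z\in\D:\frac{1-\|f(z)\|^2}{1-|z|^2}<\la\right\},\qquad \Om(f)=\Om_1(f)=\{z\in\D:|z|<\|f(z)\|\}.$$
They have been studied for $H=\C$. In that case, the hyperbolic convexity of $\Om(f)$ was conjectured by Mej\'ia and Pommerenke \cite{MejPom} and proved by Solynin \cite{Sol}. That of $\Oml(f)$, a problem from \cite{AMP}, is due to Efraimidis and Gumenyuk \cite{EfrGum}. Iancu and Nechita \cite{IN} made these results quantitative, by estimating the hyperbolic curvature, area and perimeter.

This paper has two aims. The first is to sharpen the curvature estimates of \cite{IN} and to prove them for every $H$. The conformal map $z/f(z)$ of $\Om(f)$ onto $\D$, on which much of the scalar theory rests, is then unavailable, and even the convexity appears to be new. The second is to solve the scalar extremal problems for area and perimeter, where the bounds of \cite{IN} are stated to be attained only when $f$ is a unimodular constant.

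We keep the normalizations of \cite{IN}. The hyperbolic metric is $|{\rm d}z|/(1-|z|^2)$, and $L_h$, $A_h$ are the corresponding length and area. If $\Gamma$ is a regular $C^2$ curve with unit normal $n=i\Gamma'/|\Gamma'|$, its hyperbolic and Euclidean curvatures are related by
\begin{equation}
\label{kh}
k_h(z,\Gamma)=(1-|z|^2)k_e(z,\Gamma)-2\re(n\ov z).
\end{equation}
The curvature $k_h$ is invariant under $\Aut(\D)$ and constant along circles and lines. The boundary relative to $\D$ is denoted by $\pD$, and boundaries are oriented so that $n$ points inward. By the Gauss--Bonnet Theorem, the total hyperbolic curvature of a smooth Jordan curve $\p G\subset\D$ is $2\pi+4A_h(G)$. For $p\in\D$, we write $\varphi_p(z)=(p-z)/(1-\ov pz)$.

We begin with the rigidity theorem. For $H=\C$ it reduces to \cite[Theorem 1.1]{IN}, since then $u_0=0$. In higher dimensions, extremal maps of degree two appear.

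\begin{theorem}
\label{t01}
Let $f:\D\to\B$ be holomorphic with $f(0)\neq0$. The hyperbolic curvature of $\pD\Om(f)$ vanishes at some point if and only if
$$f(z)=z\,u_0+\varphi_q(z)\,u_1,$$
where $q\in\D\setminus\{0\}$, $u_0\perp u_1$, $u_1\neq0$ and $\|u_0\|^2+\|u_1\|^2=1$. In this case, $\pD\Om(f)$ is a hyperbolic geodesic.
\end{theorem}

It is proved in Section \ref{sec3}, together with the next result, by means of a differential inequality obtained in Section \ref{sec2}.

\begin{theorem}
\label{t02}
Let $f:\D\to\B$ be holomorphic and $\la\ge1$, and assume $f(0)\ne0$ when $\la=1$. Then $\Oml(f)$ is hyperbolically convex. Near each $\zeta\in\pD\Oml(f)$ its boundary is a regular analytic arc, $\ip{f(\zeta)}{f'(\zeta)}\neq\la\zeta$, and
\begin{equation}
\label{main}
k_h(\zeta,\pD\Oml(f))\ge\kappa_\zeta:=\frac{\la(\la-1)(1-|\zeta|^2)}{|\ip{f(\zeta)}{f'(\zeta)}-\la\zeta|}.
\end{equation}
Moreover, the whole of $\Oml(f)$ lies on the inner side of the circle or line of hyperbolic curvature $\kappa_\zeta$ that is tangent to $\pD\Oml(f)$ at $\zeta$ with the same orientation.
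\end{theorem}

For $H=\C$, inequality \eqref{main} is \cite[Theorem 1.2]{IN}. Thus the bound does not deteriorate with the dimension, and the last assertion turns it into a global statement. Remark \ref{req} describes the equality case. In Section \ref{sec4}, we show that the convexity fails if $H$ is replaced by any Banach space that is not a Hilbert space, or if $\D$ is replaced by the unit ball of $\C^2$.

Section \ref{sec5} concerns the Jordan curves $\p\Om(rf)$, $r\in(0,1)$. An exact formula for their curvature yields the following bounds.

\begin{theorem}
\label{t03}
Let $f:\D\to\B$ be holomorphic with $f(0)\neq0$, let $r\in(0,1)$ and $\zeta\in\p\Om(rf)$. Put $\rho=|\zeta|$ and $C=\frac{1-\rho^2}{\rho^2}|r^2\ip{f(\zeta)}{f'(\zeta)}-\zeta|$. Then
\begin{equation}
\label{khr}
k_h(\zeta,\p\Om(rf))\ge\frac{(1-r^2)(r^2+\rho^4)}{r^2\rho^2\,C}\ge\frac{(1-r)(r^2+\rho^4)}{r\rho(r-\rho^2)}
\end{equation}
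and
\begin{equation}
\label{ker}
k_e(\zeta,\p\Om(rf))\ge\frac{\big((1+r)\rho^2-r^2\big)^2+r^2(1-2r^2)}{r(1+r)\rho(r-\rho^2)(1-\rho^2)}.
\end{equation}
For all $0<\rho<r<1$, there is an $f$ for which all three inequalities are equalities. In particular, $\Om(rf)$ is convex for every $f$ if and only if $r\le\frac1{\sqrt2}$.
\end{theorem}

For scalar $f\notin\Aut(\D)$, the first bound in \eqref{khr} is strictly larger than the lower bound of \cite[Theorem 1.3]{IN}; see Remark \ref{rcomp}. The last assertion extends \cite[Theorem 1.4]{IN} to every $H$.

In Section \ref{sec6}, we take $H=\C$. For $\alpha\in(0,1)$, let $\mathcal K_h(\alpha)$ be the family of conformal maps $\psi$ of $\D$ onto hyperbolically convex subdomains of $\D$ with $\psi(0)=0$ and $|\psi'(0)|=\alpha$. It contains the function of Ma and Minda \cite{MaMin}
$$k_\alpha(w)=\frac{2\alpha w}{1-w+\sqrt{(1-w)^2+4\alpha^2w}}=\alpha w+\alpha(1-\alpha^2)w^2+\dots,$$
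which maps $\D$ onto a hyperbolic half-plane and has inverse $z(1+\alpha z)/(\alpha+z)$. We prove that $k_\alpha$ maximizes the integral means of every positive order of the hyperbolic derivative over $\mathcal K_h(\alpha)$ (Theorem \ref{tmeans}). For the sublevel sets, this gives the following.

\begin{theorem}
\label{t04}
Let $f:\D\to\D$ be holomorphic, $\alpha=|f(0)|>0$ and $r\in(0,1)$. Then
$$\frac{\pi\alpha^2r^2}{1-\alpha^2r^2}\le A_h(\Om(rf))\le A_h(k_\alpha(r\D)),\qquad
\frac{2\pi\alpha r}{1-\alpha^2r^2}\le L_h(\p\Om(rf))\le L_h(k_\alpha(r\dt)).$$
Each lower bound is attained exactly when $f$ is constant, and each upper bound exactly when $f\in\Aut(\D)$. The same maps minimize and maximize the total hyperbolic curvature of $\p\Om(rf)$.
\end{theorem}

The closest earlier estimates are \cite[Theorems 1.5 and 7.4, Proposition 7.3]{IN}, derived there from work of Kourou \cite{Kou} and of Ma and Minda. Theorem \ref{t04} improves both lower bounds and the upper bound for the perimeter, for all $\alpha$ and $r$. It improves the bound $A_h(\Om(rf))\le\pi\alpha^2r^2/(1-r^2)$ stated in \cite[Theorem 1.5]{IN} when $\alpha>1/\sqrt2$. When $\alpha<1/\sqrt2$, that bound is false (Remark \ref{rfalse}), and Theorem \ref{t04} replaces it.

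\section{A differential inequality along hyperbolic geodesics}
\label{sec2}

Geodesics are always parametrized by hyperbolic arc length, that is, as $\gamma(t)=T(\tanh t)$, $t\in\R$, with $T\in\Aut(\D)$. For $f:\D\to\B$ holomorphic, let
$$X(z)=\frac{1+|z|^2}{1-|z|^2},\qquad Y_f(z)=\frac{1+\|f(z)\|^2}{1-\|f(z)\|^2}.$$

\begin{remark}
\label{rE}
Let $\mathcal E$ be the space of the functions $\frac{c_0(1+|z|^2)+\re(c_1z)}{1-|z|^2}$, with $c_0\in\R$, $c_1\in\C$. These are the linear functions in the hyperboloid model, so $\mathcal E$ is invariant under composition with $\Aut(\D)$. Two properties can therefore be checked at the origin. First, $(\ell\circ\gamma)''=4\,\ell\circ\gamma$ for every $\ell\in\mathcal E$ and every geodesic $\gamma$. Second, the value and the gradient of $\ell$ at one point can be prescribed arbitrarily. Note that $X\in\mathcal E$.
\end{remark}

The idea of expanding $f$ along a geodesic in terms of Schur coefficients comes from the proof of \cite[Theorem 3.1]{EfrGum}. Second order differential inequalities along geodesics are also familiar from two-point distortion theorems; see \cite{KimMin}.

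\begin{theorem}
\label{tdiff}
Let $f:\D\to\B$ be holomorphic, $\gamma$ a geodesic and $y=Y_f\circ\gamma$. Then
$$y''\le4y.$$
If equality holds at one point, then it holds everywhere. This happens if and only if
\begin{equation}
\label{extr}
f=\varphi_p\,u_0+\varphi_q\,u_1,\qquad u_0\perp u_1,\quad \|u_0\|^2+\|u_1\|^2=1,
\end{equation}
where $p,q\in\D$ are mirror images of each other in $\gamma$, possibly equal.
\end{theorem}

\begin{proof}
It suffices to consider $t=0$. Let $\gamma(t)=T(\tanh t)$, $g=f\circ T$, $a=g(0)$ and $b=\|a\|$. Let $\Lambda$ be the operator that equals the identity on $\C a$ and $\sqrt{1-b^2}$ times the identity on $a^\perp$. Then $\Theta(x)=(a+\Lambda x)/(1+\ip xa)$ is a biholomorphic map of $\B$ onto itself, and
\begin{equation}
\label{mob}
1-\|\Theta(x)\|^2=\frac{(1-b^2)(1-\|x\|^2)}{|1+\ip xa|^2}
\end{equation}
(see \cite[Theorem 2.2.2]{Rud} and \cite[Chapter 2]{GR}). By the Schwarz Lemma, $g(w)=\Theta(wh(w))$, where $h(w)=A+Bw+\dots$ is holomorphic and $\|h\|\le1$. Hence
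\begin{equation}
\label{yh}
y(t)+1=\frac2{1-b^2}\cdot\frac{|1+w\ip{h(w)}a|^2}{1-w^2\|h(w)\|^2},\qquad w=\tanh t=t+O(t^3).
\end{equation}
Put $\mu=\ip Aa$. Expanding \eqref{yh} to second order, we get
\begin{equation}
\label{J}
4y(0)-y''(0)=\frac{4J}{1-b^2},\qquad J=1+b^2-\|A\|^2-|\mu|^2-2\re\ip Ba.
\end{equation}

Write $(1+\ov\mu w)h(w)=A+\sum_{j\ge1}B_jw^j$, so that $B_1=B+\ov\mu A$. Since $\|h\|\le1$, Parseval's identity gives $\|A\|^2+\sum_{j\ge1}\|B_j\|^2\le1+|\mu|^2$. Since $\ip{B_1}a=\ip Ba+|\mu|^2$,
$$J=\|B_1-a\|^2+\big(1+|\mu|^2-\|A\|^2-\|B_1\|^2\big)\ge0.$$
This proves the inequality.

Assume $J=0$. Then $B_1=a$ and $B_j=0$ for $j\ge2$, so
\begin{equation}
\label{heq}
h(w)=\frac{A+aw}{1+\ov\mu w},\qquad \|A\|^2+b^2=1+|\mu|^2.
\end{equation}
Let $m=\re\mu$ and $N(w)=1+2mw+b^2w^2$. For real $w$, \eqref{heq} gives
$$1+w\ip{h(w)}a=\frac{N(w)}{1+\ov\mu w},\qquad 1-w^2\|h(w)\|^2=\frac{(1-w^2)N(w)}{|1+\ov\mu w|^2}.$$
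So \eqref{yh} becomes $(1-b^2)y(t)=(1+b^2)\cosh2t+2m\sinh2t$, and $y''=4y$ on $\R$.

As $2|m|\le2b<1+b^2$, the function $y$ has a minimum. Repeating the argument at the minimum point, we may assume $m=0$. Then
$$g(w)=\frac{(1+w^2)a+w(\Lambda A+\ov\mu a)}{1+b^2w^2}.$$
By \eqref{heq}, $\|h\|=1$ on $\dt$, so $\|g\|=1$ on $\dt$, by \eqref{mob}. If $b=0$, then $g(w)=wA$, and \eqref{extr} holds with $p=q=T(0)$ and $u_1=0$. If $b>0$, the formula
$$\varphi_{\pm ib}(w)=\frac{\pm ib(1+w^2)-(1-b^2)w}{1+b^2w^2}$$
shows that $g=\varphi_{ib}u_0+\varphi_{-ib}u_1$ for some $u_0,u_1\in H$. On $\dt$, we have
$$1=\|u_0\|^2+\|u_1\|^2+2\re\big(\ip{u_0}{u_1}\varphi_{ib}/\varphi_{-ib}\big).$$
The values of $\varphi_{ib}/\varphi_{-ib}$ cover an arc of $\dt$, so $\ip{u_0}{u_1}=0$. Composing with $T^{-1}$ and absorbing unimodular factors into $u_0,u_1$, we obtain \eqref{extr} with $p=T(ib)$, $q=T(-ib)$.

Conversely, \eqref{extr} implies $\|f\|=|\varphi_p|=|\varphi_q|$ on $\gamma$. Then $y=X\circ\varphi_p\circ\gamma$, and $y''=4y$ by Remark \ref{rE}.
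\end{proof}

\begin{remark}
\label{reta}
Let $\zeta=\gamma(0)$ and suppose $b=\|f(\zeta)\|>0$. Since $\ip{g'(0)}a=(1-b^2)\mu$,
\begin{equation}
\label{d}
d:=\frac{(1-|\zeta|^2)\,|\ip{f(\zeta)}{f'(\zeta)}|}{b(1-b^2)}=\frac{|\mu|}b\le\|A\|\le1.
\end{equation}
The Schwarz--Pick Lemma for $\ip h{a}/b$ gives $|\ip Ba|\le b(1-d^2)$. Hence
$$J=\eta\,(1-d^2)\quad\text{for some }\eta\in[0,(1+b)^2].$$
If $H=\C$, then $|A|=d$, and $B$ ranges over the whole disc $|B|\le1-d^2$ when $f$ varies with $f(\zeta)$ and $f'(\zeta)$ fixed. The possible values of $J$ are then exactly those given by $\eta\in[(1-b)^2,(1+b)^2]$.
\end{remark}

\section{A lower bound and a rigidity theorem for the hyperbolic curvature}
\label{sec3}

\begin{remark}
Let $U$ be real and smooth near $\zeta\in\D$, with $U(\zeta)=0$ and $\nabla U(\zeta)=2U_{\ov z}(\zeta)\neq0$. Let $\gamma$ be the geodesic tangent to $\{U=0\}$ at $\gamma(0)=\zeta$. Then
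\begin{equation}
\label{kU}
k_h(\zeta,\p\{U>0\})=-\frac{(U\circ\gamma)''(0)}{(1-|\zeta|^2)|\nabla U(\zeta)|}
\end{equation}
(cf. \cite[Section 2]{IN}). Indeed, both sides are invariant under $\Aut(\D)$, and for $\zeta=0$ this is the usual formula for the Euclidean curvature.

We also need an elementary comparison principle:
\begin{equation}
\label{sturm}
u''\le4u\ \text{ on }\R,\quad u(0)=u'(0)=0\quad\Longrightarrow\quad u\le0.
\end{equation}
It follows from the identity $2u(t)=\int_0^t\sinh(2t-2\tau)\,(u''-4u)(\tau)\,{\rm d}\tau$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t02}]
We have $\Oml(f)=\{U>0\}$ and $U(0)>0$, where
$$U=\la(Y_f+1)-(X+1)=\frac{2\la}{1-\|f\|^2}-\frac2{1-|z|^2}.$$
Let $\gamma$ be a geodesic, $u=U\circ\gamma$ and $y=Y_f\circ\gamma$. By Remark \ref{rE} and Theorem \ref{tdiff},
\begin{equation}
\label{upp}
u''=4u-4(\la-1)-\la(4y-y'')\le4u.
\end{equation}
Suppose $u>0$ at both ends of a compact interval. The solution of $\xi''=4\xi$ with the same end values is positive on the interval, and $u-\xi$ cannot have a negative minimum there, by \eqref{upp}. So $u\ge\xi>0$, and $\Oml(f)$ is hyperbolically convex.

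Let $\zeta\in\pD\Oml(f)$. Using $1-\|f(\zeta)\|^2=\la(1-|\zeta|^2)$, we compute
$$\nabla U(\zeta)=\frac{4\big(\ip{f(\zeta)}{f'(\zeta)}-\la\zeta\big)}{\la(1-|\zeta|^2)^2}.$$
If this vanished, then \eqref{sturm}, applied on the geodesic through $\zeta$ and $0$, would give $U(0)\le0$. So the boundary is a regular analytic arc near $\zeta$. Taking for $\gamma$ the tangent geodesic at $\zeta$, we get from \eqref{kU} and \eqref{upp}
\begin{equation}
\label{exact}
k_h(\zeta,\pD\Oml(f))=\kappa_\zeta+\frac{\la^2(1-|\zeta|^2)\,\big(4y(0)-y''(0)\big)}{4\,|\ip{f(\zeta)}{f'(\zeta)}-\la\zeta|},
\end{equation}
and \eqref{main} follows.

Finally, choose $\ell\in\mathcal E$ with the same value and gradient at $\zeta$ as $Y_f$. Applying \eqref{sturm} to $Y_f-\ell$ on every geodesic through $\zeta$, we get $Y_f\le\ell$ in $\D$. Hence
$$\Oml(f)\subseteq\{U^*>0\},\qquad U^*=\la(\ell+1)-(X+1).$$
We have $U^*(\zeta)=0$ and $\nabla U^*(\zeta)=\nabla U(\zeta)\ne0$, and $(1-|z|^2)U^*$ is a real linear combination of $1$, $\re z$, $\operatorname{Im}z$ and $|z|^2$. So $\{U^*>0\}$ is the part of $\D$ on one side of a circle or line tangent to $\pD\Oml(f)$ at $\zeta$. Since $(U^*\circ\gamma)''(0)=-4(\la-1)$, formula \eqref{kU} shows that its hyperbolic curvature is $\kappa_\zeta$.
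\end{proof}

\begin{remark}
\label{req}
By \eqref{exact} and Theorem \ref{tdiff}, equality holds in \eqref{main} if and only if $f$ has the form \eqref{extr}, with $p$ and $q$ symmetric in the tangent geodesic at $\zeta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t01}]
We keep the above notation, with $\la=1$, so that $\kappa_\zeta=0$. Suppose the curvature vanishes at $\zeta$, and let $\gamma$ be the tangent geodesic. By Remark \ref{req}, $f$ has the form \eqref{extr}. Moreover, $u''=4u$ on $\R$ and $u(0)=u'(0)=0$, so $u\equiv0$. Hence $|z|=\|f(z)\|=|\varphi_p(z)|$ on $\gamma$. Either $p=0$, or $\gamma$ is the hyperbolic perpendicular bisector of $0$ and $p$, in which case $q=0$. After relabelling and a change of sign, $f=z\,u_0+\varphi_qu_1$. Since $f(0)=qu_1$, both $q$ and $u_1$ are nonzero.

Conversely, for such an $f$ we have $\|f(z)\|^2-|z|^2=\|u_1\|^2(|\varphi_q(z)|^2-|z|^2)$. So $\pD\Om(f)$ is the perpendicular bisector of $0$ and $q$, which is a geodesic.
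\end{proof}

\section{Level sets for other targets and other domains}
\label{sec4}

We first show that the domain of $f$ has to be one-dimensional, even for scalar functions.

\begin{example}
Given $\la\ge1$, define $\rho\in(0,1)$ by $\la(1-\rho^2)=\frac34$. On the unit ball of $\C^2$, let
$$f=\frac{1+2W^2}{2+W^2},\qquad W(z_1,z_2)=\frac{\sqrt{1-\rho^2}\,z_2}{1-\rho z_1}.$$
Since $W$ is a component of an automorphism of the ball, $|W|<1$ and $|f|<1$. Also, $f(0)=\frac12$. The chord $z=(\rho,\sqrt{1-\rho^2}\,t)$, $-1<t<1$, is a geodesic of the Bergman metric, being the image of a diameter under an automorphism. On this chord, $W=t$ and
$$\frac{1-|f(z)|^2}{1-\|z\|^2}=\la\,\frac{1+t^2}{(1+t^2/2)^2}.$$
The set where this quotient is less than $\la$ contains the whole chord except its midpoint. So it is not geodesically convex.
\end{example}

Next, we vary the target. The second half of the proof below shows that a unit ball whose sections by complex lines are discs is an ellipsoid. Characterizations of this kind are due to Arocha, Bracho and Montejano (cf. \cite{ABM}); the argument is included for completeness.

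\begin{proposition}
Let $E$ be a complex Banach space. Suppose that $\Om(f)$ is hyperbolically convex for every holomorphic map $f$ of $\D$ into the open unit ball of $E$ with $f(0)\ne0$. Then the norm of $E$ comes from an inner product.
\end{proposition}

\begin{proof}
Let $x,e\in E$, $e\neq0$, and $K=\{\tau\in\C:\|x+\tau e\|\le1\}$. We claim that the compact convex set $K$, if nonempty, is a disc or a point.

Assume first that $\|x+\tau_0e\|<1$ for some $\tau_0$; such points $\tau_0$ then form the interior of $K$. The image of $(\C\cup\{\infty\})\setminus K$ under $\tau\mapsto1/(\tau-\tau_0)$ is the bounded Jordan domain
$$G=\{z\in\C:|z|<\|e+z(x+\tau_0e)\|\}.$$
For small $\varepsilon>0$, the map $f_\varepsilon(z)=\varepsilon e+z(x+\tau_0e)$ sends $\D$ into the open unit ball, and $\Om(f_\varepsilon)=\varepsilon G$. As $\varepsilon\to0$, the geodesic segment from $\varepsilon z_1$ to $\varepsilon z_2$, dilated by $1/\varepsilon$, tends to $[z_1,z_2]$. So $\ov G$, and hence $G$, is convex. Pulling back a supporting line of $G$, we find, for each $\tau_1\in\p K$, a closed disc in $K$ that contains $\tau_0$ and $\tau_1$. Letting $|\tau_0-\tau_1|\to\operatorname{diam}K$, we see that $K$ contains a closed disc of diameter $\operatorname{diam}K$. So $K$ equals this disc. In general, a nonempty $K$ is the decreasing intersection of the sets $\{\tau:\|x+\tau e\|\le1+\varepsilon\}$, which are discs by the case just treated. The claim follows.

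By the parallelogram law, we may assume $\dim E=2$. Among the nonnegative Hermitian forms $Q\le\|\cdot\|^2$, choose one of maximal determinant. There are linearly independent $x_1,x_2$ with $Q(x_j)=\|x_j\|^2=1$. Otherwise, in suitable $Q$-orthonormal coordinates, all such vectors would lie on the first axis, and $(1-\varepsilon)|\xi_1|^2+(1+2\varepsilon)|\xi_2|^2$ would be admissible for small $\varepsilon>0$, with a larger determinant.

Let $x=c_1x_1+c_2x_2$ satisfy $Q(x)=1$. The numbers $|c_1|,|c_2|,1$ satisfy the triangle inequalities, so there is $\tau\in\C$ with $|\tau|=|c_1|$ and $|1-\tau|=|c_2|$. Thus $x$ lies on the complex line through $\sigma_1x_1$ and $\sigma_2x_2$, for some $\sigma_1,\sigma_2\in\dt$. On this line, the disc $\{\|\cdot\|\le1\}$ is contained in the disc $\{Q\le1\}$ and contains two of its boundary points. So the two discs coincide, and $\|x\|=1$. Hence $Q=\|\cdot\|^2$.
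\end{proof}

\section{Curvatures and radius of convexity for Jordan level curves}
\label{sec5}

Let $f:\D\to\B$ be holomorphic with $f(0)\neq0$, and let $r\in(0,1)$. Since $\Om(rf)\subseteq r\D$, Theorem \ref{t02} shows that $\p\Om(rf)$ is a regular analytic Jordan curve. Fix $\zeta\in\p\Om(rf)$, let $\rho$ and $C$ be as in Theorem \ref{t03}, and put $b=\|f(\zeta)\|=\rho/r$. Let $d$ be given by \eqref{d}, and let $\vartheta$ be the angle between $\zeta$ and the outward normal at $\zeta$.

\begin{theorem}
\label{tform}
For some $\eta\in[0,(1+b)^2]$,
\begin{align}
\label{form}
\begin{split}
C\,k_h(\zeta,\p\Om(rf))={}&\frac{(1-r^2)(r^2+\rho^4)}{r^2\rho^2}+\frac{4(1-r^2)(1-\rho^2)}{r^2-\rho^2}\sin^2\vartheta\\
&+\eta\,(1-d^2)\,\frac{r^2-\rho^2}{\rho^2}.
\end{split}
\end{align}
If $H=\C$ and $f(\zeta)$, $f'(\zeta)$ are prescribed, then the possible values of the curvature are exactly those given by $\eta\in[(1-b)^2,(1+b)^2]$.
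\end{theorem}

\begin{proof}
Near $\zeta$, we have $\Om(rf)=\{V>0\}$, where $V=\log(r\|f\|/|z|)$, and
\begin{equation}
\label{CV}
(1-\rho^2)|\nabla V(\zeta)|=(1-\rho^2)\left|\frac{\ip{f(\zeta)}{f'(\zeta)}}{b^2}-\frac\zeta{\rho^2}\right|=C>0.
\end{equation}
Let $\gamma$ be the tangent geodesic at $\zeta$ and $y=Y_f\circ\gamma$. The function $l=\log\|f\circ\gamma\|=\frac12\log\frac{y-1}{y+1}$ satisfies $l'=y'/(y^2-1)$, so $l''=y''/(y^2-1)-2y(l')^2$. Since $y(0)^2-1=4b^2/(1-b^2)^2$, formula \eqref{J} gives
$$l''(0)=\frac{1-b^4}{b^2}-\frac{1-b^2}{b^2}\,J-2Y_f(\zeta)\,l'(0)^2.$$
In the same way, $l_0=\log|\gamma|$ satisfies $l_0''(0)=\frac{1-\rho^4}{\rho^2}-2X(\zeta)l_0'(0)^2$. By tangency, $l'(0)=l_0'(0)=\pm\frac{1-\rho^2}\rho\sin\vartheta$. So \eqref{kU} yields
$$C\,k_h=\frac{1-\rho^4}{\rho^2}-\frac{1-b^4}{b^2}+2\big(Y_f(\zeta)-X(\zeta)\big)\frac{(1-\rho^2)^2}{\rho^2}\sin^2\vartheta+\frac{1-b^2}{b^2}\,J.$$
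It remains to substitute $Y_f(\zeta)-X(\zeta)=\frac{2(b^2-\rho^2)}{(1-b^2)(1-\rho^2)}$ and $b=\rho/r$, and to use Remark \ref{reta}. Note that every map with $\|f(\zeta)\|=b>\rho$ has $f(0)\ne0$, by the Schwarz Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t03}]
The last two terms in \eqref{form} are nonnegative, which gives the first inequality in \eqref{khr}. By \eqref{CV} and \eqref{d},
\begin{equation}
\label{Cstar}
C\le d\,\frac{1-b^2}b+\frac{1-\rho^2}\rho\le C_*:=\frac{(1+r)(r-\rho^2)}{r\rho},
\end{equation}
which gives the second. By \eqref{kh}, $(1-\rho^2)k_e\ge k_h-2\rho$, and \eqref{ker} follows from \eqref{khr}.

Given $0<\rho<r<1$, let $b=\rho/r$, $\alpha=\frac{\rho+b}{1+\rho b}$, $\zeta=\rho$ and $f=\varphi_\alpha u$, with $\|u\|=1$. Then $\varphi_\alpha(\rho)=b$ and $\varphi_\alpha'(\rho)<0$. So $d=1$, $\vartheta=0$, $n=-1$ and $C=C_*$, and all the above estimates are equalities.

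If $r\le1/\sqrt2$, then $k_e\ge0$ on the Jordan curve $\p\Om(rf)$, so $\Om(rf)$ is convex. If $r>1/\sqrt2$, then the extremal map for $\rho=r/\sqrt{1+r}$ has $k_e(\zeta,\p\Om(rf))<0$.
\end{proof}

\begin{remark}
\label{rcomp}
For $H=\C$, \cite[Theorem 1.3]{IN} states that
$$\frac{1-r}{1+r}C^2+\frac{2(1-r^2)}r\le C\,k_h\le\frac{1+r}{1-r}C^2-\frac{2(1-r^2)}r.$$
The first term on the right of \eqref{form} equals $\frac{1-r}{1+r}C_*^2+\frac{2(1-r^2)}r$. By \eqref{Cstar}, it is at least the above lower bound, and strictly larger when $d<1$. The scalar function $\ip f{f(\zeta)}/b$ has the same $\rho,C,d,\vartheta$ as $f$, and $\eta=(1+b)^2$ is attained by a scalar function with these data. So the upper bound given by \eqref{form} is at most the one above. In particular, both inequalities of \cite{IN} hold for every $H$.
\end{remark}

\section{Sharp hyperbolic area and perimeter bounds for sublevel sets}
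\label{sec6}

For $\psi\in\mathcal K_h(\alpha)$, $0<\alpha<1$, let
$$\delta_\psi(w)=\frac{(1-|w|^2)|\psi'(w)|}{1-|\psi(w)|^2}\in(0,1)$$
be the modulus of the hyperbolic derivative. By a \emph{rotation} of $k_\alpha$ we mean a function $\sigma_1k_\alpha(\sigma_2w)$, with $\sigma_1,\sigma_2\in\dt$. Theorem \ref{t04} will be deduced from the following result.

\begin{theorem}
\label{tmeans}
Let $\psi\in\mathcal K_h(\alpha)$ and $r\in(0,1)$. If $F\in C^\infty(-\infty,0)$ satisfies $F'>0$ and $F''>0$, then
$$2\pi F\left(\log\frac{\alpha(1-r^2)}{1-\alpha^2r^2}\right)\le\int_0^{2\pi}F\big(\log\delta_\psi(re^{it})\big)\,{\rm d}t\le\int_0^{2\pi}F\big(\log\delta_{k_\alpha}(re^{it})\big)\,{\rm d}t.$$
Equality holds on the left if and only if $\psi$ is linear, and on the right if and only if $\psi$ is a rotation of $k_\alpha$.
\end{theorem}

In this section, $\nabla$, $\Delta$ and ${\rm Hess}$ refer to the metric $2|{\rm d}w|/(1-|w|^2)$, of curvature $-1$, with metric tensor $\mathbf g$. In the coordinates $w=\tanh(s/2)e^{it}$,
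$$|\nabla v|^2=v_s^2+\frac{v_t^2}{\sinh^2s},\qquad\Delta v=v_{ss}+\coth s\;v_s+\frac{v_{tt}}{\sinh^2s}.$$
Hyperbolic convexity enters only through the inequality of Ma and Minda \cite[Theorem 5]{MaMin}, which at the origin reads
\begin{equation}
\label{MM}
|\psi''(0)|\le2\alpha(1-\alpha^2),\qquad\psi\in\mathcal K_h(\alpha).
\end{equation}

\begin{lemma}
\label{lv}
Let $\psi\in\mathcal K_h(\alpha)$, and define $v:\D\to\R$ by $2\delta_\psi^2=1+\tanh v$. Then
\begin{equation}
\label{veq}
|\nabla v|\le1,\qquad\Delta v=(1+\tanh v)|\nabla v|^2-1.
\end{equation}
Moreover, $|\nabla v|=1$ on a nonempty open set if and only if $\psi$ is a rotation of $k_\alpha$. In this case, $|\nabla v|\equiv1$ and, for some $t_0\in\R$,
\begin{equation}
\label{vk}
\sinh v=\sinh v(0)\cosh s+\cosh v(0)\sinh s\,\cos(t-t_0).
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_\psi$. As a function of $v$, $\log\delta$ has first derivative $1-\delta^2$ and second derivative $-2\delta^2(1-\delta^2)$. Direct differentiation gives $\Delta\log\delta=\delta^2-1$, and the identity in \eqref{veq} follows. At the origin, $|\nabla\log\delta|=|\psi''(0)|/(2\alpha)$, so \eqref{MM} says that $|\nabla v(0)|\le1$. Composing $\psi$ with automorphisms on both sides, we get $|\nabla v|\le1$ at every point.

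If $\psi$ is a rotation of $k_\alpha$, each such composition that fixes $0$ maps $\D$ onto a hyperbolic half-plane. It is therefore a rotation of some $k_{\alpha'}$ and gives equality in \eqref{MM}. So $|\nabla v|\equiv1$.

Conversely, let $|\nabla v|=1$ on an open set, hence in $\D$, by real analyticity. Then ${\rm Hess}\,v$ annihilates $\nabla v$ and has trace $\tanh v$. So ${\rm Hess}\,v=\tanh v\,(\mathbf g-{\rm d}v\otimes{\rm d}v)$, that is, ${\rm Hess}(\sinh v)=(\sinh v)\,\mathbf g$. Integrating along the radii gives \eqref{vk}. The same applies to $k_\alpha$, with the same value $v(0)$. Hence $\delta_\psi=\delta_k$ for some rotation $k$ of $k_\alpha$. Then $\psi\circ k^{-1}$ is a holomorphic local hyperbolic isometry that fixes $0$, so it is a rotation of $\D$.
\end{proof}

The second lemma is a maximum principle for a wave equation, proved by the classical method of characteristics (cf. \cite[Chapter 4]{PW}).

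\begin{lemma}
\label{lwave}
Let $S>0$, let $c:\R\to[-1,1]$ be continuous, and let $u\in C^2((0,S]\times\R)$ satisfy
$$P:=u_{ss}+\coth s\;u_s-u_{xx}-c(x)u_x\ge0,\qquad u(S,x)=0,\quad u_s(S,x)<0.$$
Then $u>0$ for $0<s<S$. If $P\equiv0$, then $u_s(s,x)=O(1/s)$ as $s\to0$, locally uniformly in $x$.
\end{lemma}

\begin{proof}
The functions $R_\pm=-u_s\pm u_x$ are positive for $s=S$ and satisfy
$$(\p_s\pm\p_x)R_\pm=u_{xx}-u_{ss}=-G,\qquad G=\frac{\coth s+c}2R_++\frac{\coth s-c}2R_-+P.$$
Therefore
\begin{equation}
\label{char}
R_\pm(s,x)=R_\pm\big(S,x\pm(S-s)\big)+\int_s^SG\big(\tau,x\pm(\tau-s)\big)\,{\rm d}\tau.
\end{equation}
Fix $M>0$. If $(s,x)$ lies in $\mathcal T=\{0<s\le S,\ |x|\le M+s\}$, then so do both segments of integration. Suppose $\min(R_+,R_-)\le0$ somewhere in $\mathcal T$, and take such a point with the largest $s$. Then $s<S$, and $G>0$ on both segments for $\tau>s$, because $\coth\tau>1\ge|c|$. So \eqref{char} gives $R_\pm(s,x)>0$, a contradiction. Hence $R_\pm>0$ everywhere. Thus $u_s<0$, and $u>0$ for $s<S$.

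Now let $P\equiv0$, and let $m(s)$ be the maximum of $R_+(s,x)$ and $R_-(s,x)$ over $|x|\le M+s$. By \eqref{char}, $m(s)\le m(S)+\int_s^Sm(\tau)\coth\tau\,{\rm d}\tau$. Gronwall's inequality gives $m(s)\le m(S)\sinh S/\sinh s$, and $|u_s|\le m(s)$ in $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmeans}]
We begin with the lower bound. On $r\dt$, the mean of $\log|\psi'|$ is $\log\alpha$. The mean of $|\psi|^2$ is at least $\alpha^2r^2$, with equality only for linear $\psi$. By Jensen's inequality for $x\mapsto-\log(1-x)$, the mean of $\log\delta_\psi$ is at least $\log\frac{\alpha(1-r^2)}{1-\alpha^2r^2}$, again with equality only for linear $\psi$. Jensen's inequality for $F$ now gives the lower bound, and linear maps attain it.

For the upper bound, define $S$ by $r=\tanh(S/2)$, and let
$$\phi(x)=F\left(\frac12\log\frac{1+\tanh x}2\right),\qquad\mathcal A=\p_x^2+\tanh x\,\p_x,\qquad\Box=\p_s^2+\coth s\,\p_s-\mathcal A.$$
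Then $F(\log\delta_\psi)=\phi(v)$, with $v$ as in Lemma \ref{lv}, and
\begin{equation}
\label{phi}
\phi'=\frac{1-\tanh x}2\,F'>0,\qquad\mathcal A\phi+\phi'=\left(\frac{1-\tanh x}2\right)^2F''>0.
\end{equation}
Let $\Phi\in C^\infty((0,\infty)\times\R)$ be the solution of the Cauchy problem
$$\Box\Phi=0,\qquad\Phi(S,x)=0,\quad\Phi_s(S,x)=-\phi(x).$$
It exists because the equation is linear, with smooth coefficients and principal part $\p_s^2-\p_x^2$ (see \cite[Chapter V]{CH}).

First, we show that
\begin{equation}
\label{Psi}
\Psi:=\mathcal A\Phi+\Phi_x=\Phi_{xx}+(1+\tanh x)\Phi_x>0\qquad\text{for }0<s<S.
\end{equation}
The function $\chi=\Phi_x\cosh x$ satisfies $\chi_x=(\mathcal A\Phi)\cosh x$. Hence
$$\chi_{ss}+\coth s\;\chi_s=(\mathcal A\Phi)_x\cosh x=\chi_{xx}-\tanh x\;\chi_x.$$
Also, $\chi(S,x)=0$ and $\chi_s(S,x)=-\phi'(x)\cosh x<0$. Lemma \ref{lwave}, with $c=-\tanh$, gives $\Phi_x>0$ for $s<S$, and
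\begin{equation}
\label{growth}
\Phi_{xs}=O(1/s),\qquad\Phi_x=O(\log(1/s)),\qquad\text{as }s\to0,
\end{equation}
locally uniformly in $x$. Now $\Box$ commutes with $\mathcal A$, and differentiating $\Box\Phi=0$ gives $\Box\Phi_x=\Phi_x/\cosh^2x$. So $\Box\Psi=\Phi_x/\cosh^2x\ge0$ for $s\le S$. Moreover, $\Psi(S,x)=0$, and $\Psi_s(S,x)<0$ by \eqref{phi}. Lemma \ref{lwave}, with $c=\tanh$, proves \eqref{Psi}.

Next, consider
$$I(s)=\sinh s\int_0^{2\pi}\big(\Phi_x\,v_s-\Phi_s\big)\,{\rm d}t,$$
where the partial derivatives of $\Phi$ are evaluated at $(s,v(s,t))$. By the initial conditions, $I(S)=\sinh S\int_0^{2\pi}\phi(v(S,t))\,{\rm d}t$. When we differentiate $I$, the terms with $\Phi_{xs}$ cancel. Adding $\sinh^{-2}s\int_0^{2\pi}\p_t(\Phi_xv_t)\,{\rm d}t=0$, and using $\Box\Phi=0$ and \eqref{veq}, we obtain
\begin{equation}
\label{Iprime}
\frac{I'(s)}{\sinh s}=\int_0^{2\pi}\big(\Phi_{xx}|\nabla v|^2+\Phi_x\Delta v-\mathcal A\Phi\big)\,{\rm d}t=-\int_0^{2\pi}\Psi(s,v)\big(1-|\nabla v|^2\big)\,{\rm d}t.
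\end{equation}

Finally, let $v^*$ and $I^*$ be the corresponding functions for $k_\alpha$. Since $|\nabla v^*|\equiv1$, $I^*$ is constant. We have $v(0)=v^*(0)$ and $|v_s|,|v_s^*|\le1$, so $|v-v^*|\le2s$. By \eqref{growth}, $\Phi_s(s,v)-\Phi_s(s,v^*)$ stays bounded as $s\to0$, and $I(s)-I^*(s)=O(s\log(1/s))\to0$. Integrating \eqref{Iprime}, we arrive at
\begin{multline*}
\sinh S\int_0^{2\pi}\big(\phi(v^*(S,t))-\phi(v(S,t))\big)\,{\rm d}t\\
=\int_0^S\!\!\int_0^{2\pi}\Psi(s,v)\big(1-|\nabla v|^2\big)\sinh s\,{\rm d}t\,{\rm d}s.
\end{multline*}
By \eqref{Psi} and \eqref{veq}, the right-hand side is nonnegative, and it vanishes exactly when $|\nabla v|=1$ in $r\D$. By Lemma \ref{lv}, this means that $\psi$ is a rotation of $k_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t04}]
For every $\psi\in\mathcal K_h(\alpha)$,
\begin{align}
\label{LA}
\begin{split}
L_h(\psi(r\dt))&=\frac r{1-r^2}\int_0^{2\pi}\delta_\psi(re^{it})\,{\rm d}t,\\
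A_h(\psi(r\D))&=\int_0^r\frac\varrho{(1-\varrho^2)^2}\int_0^{2\pi}\delta_\psi(\varrho e^{it})^2\,{\rm d}t\,{\rm d}\varrho.
\end{split}
\end{align}
We apply Theorem \ref{tmeans} with $F(x)=e^x$ and $F(x)=e^{2x}$. It shows that both quantities are minimal exactly for the linear maps, for which $\psi(r\D)=\alpha r\D$, and maximal exactly for the rotations of $k_\alpha$.

By \cite[Section 3]{MejPom}, $z/f(z)$ maps $\Om(f)$ conformally onto $\D$. Its inverse $\psi$ satisfies $\psi(0)=0$, $\psi'(0)=f(0)$ and $\psi(r\D)=\Om(rf)$. Since $\Om(f)$ is hyperbolically convex, $\psi\in\mathcal K_h(\alpha)$. From $f(z)=z/\psi^{-1}(z)$ and the formula for $k_\alpha^{-1}$, we see that $\psi$ is linear if and only if $f$ is constant, and that $\psi$ is a rotation of $k_\alpha$ if and only if $f\in\Aut(\D)$. The assertion on the total curvature follows from the Gauss--Bonnet Theorem.
\end{proof}

\begin{remark}
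\label{rfalse}
The upper bounds are explicit integrals: with $\beta=2\alpha^2-1$, formula \eqref{vk} gives
$$\delta_{k_\alpha}(w)^2=\frac12+\frac{\beta(1+|w|^2)+2\re w}{2\,|1+2\beta w+w^2|}.$$
We compare them with the bounds in \cite[Theorem 7.4]{IN}. Let $\delta$ and $v$ correspond to $k_\alpha$. From \eqref{veq}, with $|\nabla v|=1$,
$$\Delta\delta=-\delta^3(1-\delta^2),\qquad\Delta(\delta^2)=-\frac{\tanh v}{2\cosh^2v}.$$
So $\delta$ is strictly superharmonic, and \eqref{LA} gives $L_h(k_\alpha(r\dt))<2\pi\alpha r/(1-r^2)$.

By \eqref{vk}, $v$ is the signed distance to a geodesic, so $\Delta(\delta^2)$ is odd under the reflection in this geodesic. Of two mirror points, the one on the same side as the origin is closer to the origin. Hence the integral of $\Delta(\delta^2)$ over $\varrho\D$, with respect to hyperbolic area, has the sign of $-\tanh v(0)=1-2\alpha^2$. The derivative of the circular means of $\delta^2$ has the same sign. By \eqref{LA}, for every $r\in(0,1)$,
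$$A_h(k_\alpha(r\D))-\frac{\pi\alpha^2r^2}{1-r^2}\quad\text{has the sign of}\quad1-2\alpha^2.$$
As a check, the Taylor series of $k_\alpha$ shows that this difference equals $\pi\alpha^2(1-\alpha^2)(1-2\alpha^2)r^4+O(r^6)$. Thus the upper bound of \cite[Theorem 1.5]{IN} is not sharp for $1/\sqrt2<\alpha<1$, is attained by automorphisms for $\alpha=1/\sqrt2$, and is violated by them for $\alpha<1/\sqrt2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} J. Arango, D. Mej\'ia, Ch. Pommerenke, \emph{Level curves for analytic self-maps of the unit disk}, Monatsh. Math. (2019).

\bibitem{ABM} J. L. Arocha, J. Bracho, L. Montejano, \emph{Complex ellipsoids and complex symmetry}, preprint.

\bibitem{CH} R. Courant, D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, New York, 1962.

\bibitem{EfrGum} I. Efraimidis, P. Gumenyuk, \emph{Hyperbolic convexity of holomorphic level sets}, Rev. Mat. Iberoam. \textbf{42} (2026), 647--664.

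\bibitem{GR} K. Goebel, S. Reich, \emph{Uniform Convexity, Hyperbolic Geometry, and Nonexpansive Mappings}, Marcel Dekker, New York, 1984.

\bibitem{IN} M. Iancu, V.-O. Nechita, \emph{Hyperbolic curvature of holomorphic level curves}, arXiv:2511.00227.

\bibitem{KimMin} S.-A. Kim, D. Minda, \emph{Two-point distortion theorems for univalent functions}, Pacific J. Math. \textbf{163} (1994), 137--157.

\bibitem{Kou} M. Kourou, \emph{Length and area estimates for (hyperbolically) convex conformal mappings}, Comput. Methods Funct. Theory \textbf{18} (2018), 723--750.

\bibitem{MaMin} W. Ma, D. Minda, \emph{Hyperbolically convex functions}, Ann. Polon. Math. \textbf{60} (1994), 81--100.

\bibitem{MejPom} D. Mej\'ia, Ch. Pommerenke, \emph{The analytic fixed point function in the disk}, Comput. Methods Funct. Theory \textbf{5} (2005), 275--299.

\bibitem{PW} M. H. Protter, H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, Englewood Cliffs, 1967.

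\bibitem{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, New York, 1980.

\bibitem{Sol} A. Yu. Solynin, \emph{Hyperbolic convexity and the analytic fixed point function}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1181--1186.

\end{thebibliography}

\end{document}
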